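\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\II}{II}
\newcommand{\n}{\mathbf n}

\newtheorem*{theorem}{Theorem}
\newtheorem*{BStheorem}{Theorem (Blacker--Seto)}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A short proof of the Blacker--Seto estimate]{A short linear proof of the Blacker--Seto estimate\\ for the $p$-Laplacian on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blacker and Seto proved a Lichnerowicz-type lower bound for the first closed and Dirichlet eigenvalues of the $p$-Laplacian, $p\ge2$, on a compact K\"ahler manifold with positive Ricci curvature. We give a short proof of their full theorem. It applies one divergence identity to a smooth solution of the linear Poisson equation. It uses no Reilly formula, no eigenfunction, and no regularity theory for the $p$-Laplacian. With no extra work, it improves their factor $1+2/p$ to $1+2\sqrt{p-1}/p$ when the boundary is empty or convex.
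\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J,g)$ be a compact connected K\"ahler manifold of real dimension $2m$, with smooth and possibly empty boundary. On $\partial M$, let $\n$ be the outward unit normal, $\II(v,w)=\langle\nabla_v\n,w\rangle$ the second fundamental form, and $H=\tr\II$ the mean curvature. The first nonzero closed eigenvalue and the first Dirichlet eigenvalue of the $p$-Laplacian are
\begin{align*}
\mu_{1,p}&=\inf\Big\{\frac{\|\nabla f\|_p^p}{\|f\|_p^p}:\ 0\ne f\in W^{1,p}(M),\ \int_M|f|^{p-2}f=0\Big\} &&(\partial M=\emptyset),\\
\lambda_{1,p}&=\inf\Big\{\frac{\|\nabla f\|_p^p}{\|f\|_p^p}:\ 0\ne f\in W_0^{1,p}(M)\Big\} &&(\partial M\ne\emptyset).
\end{align*}

\subsection*{Known results}
The following is the main result of \cite{BS}.

\begin{BStheorem}
Let $p\ge2$ and $\Ric\ge Kg$ with $K>0$. If $\partial M=\emptyset$, then $\mu_{1,p}^{2/p}\ge\frac{p+2}{p(p-1)}K$. If $\partial M\neq\emptyset$ and $\frac p2H+\II(J\n,J\n)\ge0$, then $\lambda_{1,p}^{2/p}\ge\frac{p+2}{p(p-1)}K$.
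\end{BStheorem}

For $p=2$ the bound is $2K$. It is due to Lichnerowicz \cite{L} in the closed case (see also Urakawa \cite{U}), and to Guedj, Kolev and Yeganefar \cite{GKY} in the Dirichlet case. On closed Riemannian manifolds there are Matei's comparison with the sphere \cite{M} and an explicit bound of Seto and Wei \cite{SW}. Neither contains the theorem above: for $p=2$ they give $2mK/(2m-1)$. Wang and Zhang \cite{WZ} later proved K\"ahler estimates under different curvature hypotheses.

To our knowledge, the proof in \cite{BS} is the only one in the literature. It derives a $p$-Reilly formula, splits the Hessian into its $J$-invariant and $J$-anti-invariant parts, and obtains a second integral formula from the Bianchi identity. A mixed Hessian term is then controlled by further integrations by parts. The resulting inequality involves second derivatives, so a density argument is invoked to apply it to an eigenfunction, which in general is only $C^{1,\alpha}$.

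\subsection*{What is new}
We give a much shorter proof, which also yields a stronger statement.

\begin{theorem}
Let $p\ge2$ and $0\le t\le 2\sqrt{p-1}/p$. Suppose that $\Ric\ge Kg$ with $K>0$, and that $H+t\II(J\n,J\n)\ge0$ on $\partial M$. Then
\[
\mu_{1,p}^{2/p}\ge\frac{(1+t)K}{p-1}\quad\text{if }\partial M=\emptyset,
\qquad
\lambda_{1,p}^{2/p}\ge\frac{(1+t)K}{p-1}\quad\text{if }\partial M\ne\emptyset .
\]
\end{theorem}

The value $t=2/p$ is admissible because $p\ge2$, and it gives exactly the Blacker--Seto theorem, with the same boundary hypothesis and the same constant. If $\partial M$ is empty or convex, one may take $t=2\sqrt{p-1}/p$. This gives a strictly better bound for every $p>2$.

There are three simplifications.
\begin{enumerate}
\item We work with a solution of the \emph{linear} Poisson equation in place of an eigenfunction. It is smooth up to the boundary, so no second derivatives have to be approximated.
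\item The K\"ahler gain comes from applying the ordinary Ricci identity to a pair of vector fields $(X,Y)$ and again to $(JX,JY)$. This replaces the Reilly formula, the splitting of the Hessian, and the separate curvature computation.
\item All Hessian terms together are nonnegative \emph{pointwise}, by completing a square.
\end{enumerate}

Solving a Poisson equation and testing against $|\nabla u|^{p-2}\nabla u$ is the method that Carlen, Cordero-Erausquin and Lieb \cite{CCL}, following H\"ormander's $L^2$ approach, used for covariance inequalities. The case $t=0$, $\partial M=\emptyset$ of the Lemma below is contained in their work. The idea of gaining a second Ricci term from the $J$-twisted Hessian is the one behind \cite{L,GKY,BS}.

\section{The proof}

On a K\"ahler manifold, $J$ is parallel, orthogonal and skew-adjoint, and $\Ric(Jv,Jw)=\Ric(v,w)$. We use two further textbook facts.

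\smallskip
\noindent\emph{The Ricci identity.} For a vector field $W$, write $\nabla W$ for the endomorphism $v\mapsto\nabla_vW$. If $V$ is $C^1$ and $W$ is $C^2$, then
\begin{equation}\label{ricci}
\diver(\nabla_VW)=V(\diver W)+\Ric(V,W)+\tr(\nabla W\circ\nabla V).
\end{equation}
Indeed, expand $\nabla_i(V^j\nabla_jW^i)$ by the product rule and use $\nabla_i\nabla_jW^i=\nabla_j\nabla_iW^i+R_{jk}W^k$. (This is the identity behind Yano's integral formula \cite{Y}.)

\smallskip
\noindent\emph{The Poisson equation} \cite[Chapter 5]{T}. Let $\Delta=\diver\nabla$ and $\phi\in C^\infty(M)$. If $\partial M\ne\emptyset$, then $-\Delta u=\phi$ has a solution that is smooth up to the boundary and vanishes there. If $\partial M=\emptyset$, it has a smooth solution provided $\int_M\phi=0$.

\begin{lemma}
Under the hypotheses of the Theorem, every $u\in C^\infty(M)$ with $u=\Delta u=0$ on $\partial M$ satisfies
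\[
(1+t)K\,\|\nabla u\|_p\le\|\nabla\Delta u\|_p .
\]
\end{lemma}

\begin{proof}
Put
\[
Y=\nabla u,\qquad X=|Y|^{p-2}Y,\qquad A=\nabla Y,\qquad T=A+tJAJ .
\]
The field $X$ is $C^1$ because $p\ge2$. The Hessian $A$ is symmetric and $J$ is skew, so $\diver(JY)=\tr(JA)=0$. Since $TX=\nabla_XY+t\nabla_{JX}(JY)$, identity \eqref{ricci} for the pairs $(X,Y)$ and $(JX,JY)$ gives
\begin{equation}\label{main}
\diver(TX)=\langle X,\nabla\Delta u\rangle+(1+t)\Ric(X,Y)+\tr(T\circ\nabla X).
\end{equation}

\emph{The trace term is nonnegative.} At a given point, choose an orthonormal basis $e_1,Je_1,\dots,e_m,Je_m$ with $Y=|Y|e_1$. Then $\nabla X=|Y|^{p-2}BA$, where $B$ multiplies $e_1$ by $p-1$ and fixes the other basis vectors. (This also holds where $Y=0$, reading $|Y|^0=1$ if $p=2$.) For every vector $v$,
\[
\langle ATv,v\rangle=|Av|^2+t\langle JAJv,Av\rangle\ge|Av|^2-t\,|Av|\,|AJv| .
\]
Write $a_k=|Ae_k|$ and $b_k=|AJe_k|$. Summing over the basis, with weight $p-1$ on $e_1$, we get
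\begin{equation}\label{square}
\tr(TBA)=\tr(ATB)\ge\big[(p-1)a_1^2-tp\,a_1b_1+b_1^2\big]+\sum_{k=2}^m\big[a_k^2-2t\,a_kb_k+b_k^2\big].
\end{equation}
Since $tp\le2\sqrt{p-1}\le p$, the first bracket is at least $(\sqrt{p-1}\,a_1-b_1)^2$, and the others are at least $(a_k-b_k)^2$. Hence $\tr(T\circ\nabla X)\ge0$.

\emph{The boundary flux is nonpositive.} On $\partial M$ we have $u=0$, so $Y=s\n$ with $s=\partial u/\partial\n$. Therefore $\langle Av,v\rangle=s\II(v,v)$ for every $v$ tangent to $\partial M$, in particular for $v=J\n$. As $\tr A=\Delta u=0$ there, it follows that $\langle A\n,\n\rangle=-sH$. Thus
\[
\langle TX,\n\rangle=|s|^{p-2}s\,\big(\langle A\n,\n\rangle-t\langle AJ\n,J\n\rangle\big)
=-|s|^p\big(H+t\II(J\n,J\n)\big)\le0 .
\]

Now integrate \eqref{main}. The divergence theorem, the bound $\Ric(X,Y)\ge K|\nabla u|^p$ and H\"older's inequality give
\[
(1+t)K\,\|\nabla u\|_p^p\le-\int_M\langle X,\nabla\Delta u\rangle\le\|\nabla u\|_p^{p-1}\,\|\nabla\Delta u\|_p .\qedhere
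\]
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $f\in C^\infty(M)$ vanish on $\partial M$. Let $c_f$ be the mean value of $f$ if $\partial M=\emptyset$, and let $c_f=0$ otherwise. Solve
\[
-\Delta u=f-c_f,\qquad u|_{\partial M}=0 .
\]
Then $\Delta u=0$ on $\partial M$, so the Lemma gives $(1+t)K\|\nabla u\|_p\le\|\nabla f\|_p$. Multiply the equation by the $C^1$ function $|f|^{p-2}f$, which vanishes on $\partial M$, and integrate by parts. H\"older's inequality with exponents $\frac p{p-2},p,p$ yields
\[
\int_M(f-c_f)|f|^{p-2}f=(p-1)\int_M|f|^{p-2}\langle\nabla f,\nabla u\rangle
\le(p-1)\|f\|_p^{p-2}\|\nabla f\|_p\|\nabla u\|_p .
\]
Consequently
\begin{equation}\label{final}
\|f\|_p^p-c_f\int_M|f|^{p-2}f\ \le\ \frac{p-1}{(1+t)K}\,\|f\|_p^{p-2}\,\|\nabla f\|_p^2 .
\end{equation}
Both sides of \eqref{final} are continuous in the $W^{1,p}$ norm. So \eqref{final} holds on all of $W^{1,p}(M)$ in the closed case, and on all of $W_0^{1,p}(M)$ in the Dirichlet case.

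If $f$ is admissible in the definition of $\mu_{1,p}$, then $\int_M|f|^{p-2}f=0$. In the Dirichlet case, $c_f=0$. Either way the second term on the left of \eqref{final} vanishes, and
\[
\frac{\|\nabla f\|_p^2}{\|f\|_p^2}\ge\frac{(1+t)K}{p-1}.
\]
Taking the infimum over $f$ completes the proof.
\end{proof}

\begin{remark}
The upper limit on $t$ is the largest for which the pointwise step works. If $Ae_1=e_1$, $AJe_1=\sqrt{p-1}\,Je_1$, and $A$ vanishes on the other basis vectors, then \eqref{square} is an equality and
\[
\tr(TBA)=\sqrt{p-1}\,\big(2\sqrt{p-1}-tp\big).
\]
A similar discriminant condition governs the $L^p$-dissipativity of operators with complex coefficients \cite{CM}. For $p=2$ and $t=1$ the Theorem is sharp, as the round $2$-sphere and hemisphere show. We do not claim that the eigenvalue bound is sharp for $p>2$.
\end{remark}

\end{document}
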